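\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{eg}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\st}{\,\colon\,}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\h}[1]{\widehat{#1}}

\title{Large sets with null $\ell^p$ distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $d\geq 2$ and $1<p<\infty$. We construct a compact set $E\subset\rr^d$ of Hausdorff and packing dimension $\lfloor d/2\rfloor$ whose set of $\ell^p$ distances has Lebesgue measure zero. If $d$ is odd and $p$ is an integer, the Hausdorff dimension can be raised to $(d-1)/2+1/p$. It follows that Falconer's distance problem for the $\ell^p$ metric has a negative answer at the threshold $\max(1,d/p)$ suggested by the lattice example, for all integers $d,p\geq 3$. This includes the $\ell^d$ metric on $\rr^d$. The true threshold is within $1/2$ of $d/2$ for every $p$. In even dimensions, we prove that it is exactly $d/2$ for sets of equal Hausdorff and packing dimension.
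\end{abstract}

\tableofcontents

\bigskip
\noindent{\it Keywords and phrases:} Distance sets, Falconer's problem, $\ell^p$ norms, Hausdorff dimension, packing dimension

\medskip
\noindent{\it 2020 Mathematics Subject Classification:} 28A75, 28A78, 28A80, 42B10

\section{Introduction}

Falconer's distance problem asks how large the Hausdorff dimension of a compact set $E\subset\rr^d$ must be before the distances between its points are forced to fill a set of positive length. The question makes sense for any norm, and the answer depends on the norm. At one extreme, if the unit ball is a polytope, then even dimension $d$ is not enough \cite{falconer-poly}. At the other, one expects curvature of the unit sphere to help; see \cite{IL} for a discussion of general convex bodies. We will be concerned with the $\ell^p$ norms, $1<p<\infty$.

The Euclidean case is now understood.

\begin{theorem}[Falconer \cite{falconer}, OpenAI \cite{openai}]
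\label{thm-euclid}
Let $d\geq 2$. Every compact set in $\rr^d$ of Hausdorff dimension greater than $d/2$ determines a set of Euclidean distances of positive Lebesgue measure. The number $d/2$ cannot be lowered.
\end{theorem}

The second statement is proved in \cite{falconer}, together with a version of the first in which $d/2$ is replaced by $(d+1)/2$. The first was proved recently in \cite{openai}; see \cite{BIY}, \cite{ILLLR} for refinements and simplifications.

Falconer's example is arithmetic. The $q^d$ points of the grid $\{1,\dots,q\}^d$ determine $O(q^2)$ distances, because the squared distances are integers. Intersecting thin neighbourhoods of rescaled grids gives sets of dimension $d/2$ with null distance sets. For the $\ell^p$ metric with $p$ an integer, the same grid determines $O(q^p)$ distances, and the construction reaches only dimension $d/p$. Subsets of a line give examples of dimension 1 for any norm. The threshold suggested by these examples is therefore
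\begin{equation}
\label{lattice}
\max(1,d/p),
\end{equation}
and to our knowledge no better lower bound was available. The case $p=d$ is the most striking, since (\ref{lattice}) then equals 1 in every dimension. Burstein, Iosevich and Yavicoli \cite[Section 1.8]{BIY} compare the Euclidean count with the count for the $\ell^d$ metric, and list the latter problem among those that remain open at the thresholds suggested by the lattice examples. We state it for general exponents.

\begin{question}
\label{q-lattice}
Let $d,p\geq 3$ be integers. If $E\subset\rr^d$ is compact and its Hausdorff dimension exceeds $\max(1,d/p)$, must its $\ell^p$ distance set have positive measure?
\end{question}

We will show that the answer is negative for all such $d$ and $p$. There is a second obstruction near dimension $d/2$, which is geometric and does not depend on $p$. Its finite model is the construction of Lenz (see \cite{erdos}), in which all distances between two circles in orthogonal planes are equal. D.~Oberlin and R.~Oberlin \cite{OO} used configurations of this kind to produce fractal sets with many unit distances. By itself, such a configuration says nothing about the distance set, because it does not control the distances within each of its two halves. We will impose it on every pair of separated pieces of $E$, one pair at a time and at rapidly decreasing scales. The device of serving a countable list of tuples of cubes in turn comes from the work of Keleti \cite{keleti} and M\'ath\'e \cite{mathe} on sets avoiding patterns.

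\subsection{Notation and definitions}

We write $|x|$ for the Euclidean norm of a vector and $|A|$ for the Lebesgue measure of a set. The closed $\gamma$-neighbourhood of $A$ is $A(\gamma)$, and $B(x,r)$ is an open ball. Hausdorff and packing dimension are denoted by $\dim_H$ and $\dim_P$. We use $X\lesssim Y$ to mean $X\leq CY$, with $C$ independent of the scales under consideration. For $E\subset\rr^d$, let
\[
\Delta_p(E)=\{\|x-y\|_p\st x,y\in E\},\qquad \|z\|_p=\Big(\sum_{i=1}^d|z_i|^p\Big)^{1/p}.
\]

\begin{definition}
The \emph{Falconer threshold} of the $\ell^p$ metric on $\rr^d$ is
\[
\theta(d,p)=\sup\{\dim_H E\st E\subset\rr^d\text{ compact},\ |\Delta_p(E)|=0\}.
\]
We define $\theta^*(d,p)$ in the same way, allowing only sets with $\dim_HE=\dim_PE$.
\end{definition}

All measures below are finite, non-negative Borel measures. A measure $\mu$ obeys the \emph{ball condition} with exponent $\alpha$ and constant $C$ if
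\begin{equation}
\label{ball}
\mu(B(x,r))\leq Cr^\alpha\quad\text{for all }x\text{ and all }r>0.
\end{equation}
Its $s$-energy is $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$, so that $I_0(\mu)$ is the square of the total mass. Condition (\ref{ball}) implies $I_s(\mu)<\infty$ for $0\leq s<\alpha$. A measure of finite $s$-energy vanishes on sets of Hausdorff dimension less than $s$. We refer to \cite{mattila} for these and other standard facts.

\subsection{The main result}

\begin{theorem}
\label{mainresult}
Let $d\geq2$ and $1<p<\infty$.
\begin{enumerate}[(i)]
\item There is a compact set $E\subset\rr^d$ with $\dim_HE=\dim_PE=\lfloor d/2\rfloor$ and $|\Delta_p(E)|=0$.
\item If $d$ is odd and $p$ is an integer, there is a compact set $E\subset\rr^d$ with
\[
\dim_HE\geq\frac{d-1}{2}+\frac1p\qquad\text{and}\qquad|\Delta_p(E)|=0.
\]
\end{enumerate}
\end{theorem}

The next result shows how close these examples are to being optimal.

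\begin{theorem}
\label{converse}
Let $d\geq2$ and $1<p<\infty$, and let $E\subset\rr^d$ be compact. Then $|\Delta_p(E)|>0$ under either of the following conditions:
\begin{enumerate}[(a)]
\item $\dim_HE>(d+1)/2$;
\item $d$ is even and $2\dim_HE-\dim_PE>d/2$.
\end{enumerate}
\end{theorem}

Part (a) is the classical bound of \cite{falconer}, \cite{MS}. We include its proof only because the $\ell^p$ sphere fails to be smooth and curved along the coordinate hyperplanes. Part (b) belongs to a line of work on sets of equal Hausdorff and packing dimension. Shmerkin \cite{shmerkin} and Shmerkin and Wang \cite{SW} obtained distance sets of full dimension for such sets, and Liu \cite{liu} obtained positive measure in the Euclidean plane. For $p=2$, part (b) is contained in Theorem \ref{thm-euclid}.

Together, the two theorems give the following.

\begin{corollary}
\label{cor-threshold}
For all $d\geq2$ and $1<p<\infty$,
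\[
\lfloor d/2\rfloor\leq\theta^*(d,p)\leq\theta(d,p)\leq(d+1)/2.
\]
If $d$ is even, then $\theta^*(d,p)=d/2$.
\end{corollary}

We do not determine $\theta(d,p)$ exactly when $p\neq2$. For $p=2$, the lower bounds of Theorem \ref{mainresult} equal $d/2$ in both parities and are therefore sharp. This suggests a replacement for Question \ref{q-lattice}.

\begin{question}
Let $p\geq 3$ be an integer. Is $\theta(d,p)$ equal to $d/2$ for even $d$, and to $(d-1)/2+1/p$ for odd $d$?
\end{question}

\subsection{Examples}

The corollaries in this subsection are proved in Section \ref{sec-examples}. The first answers Question \ref{q-lattice}.

\begin{corollary}
\label{cor-lattice}
If $d,p\geq3$ are integers, then $\theta(d,p)>\max(1,d/p)$.
\end{corollary}

For the $\ell^d$ metric on $\rr^d$, the bounds in low dimensions are as follows.

\bigskip

\begin{tabular}{c|c|c|c}
$d$ & value of (\ref{lattice}) & lower bound on $\theta(d,d)$ & upper bound on $\theta(d,d)$\\
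\hline
3 & 1 & $4/3$ & 2\\
4 & 1 & $2$ & $5/2$\\
5 & 1 & $11/5$ & 3\\
6 & 1 & $3$ & $7/2$
\end{tabular}

\bigskip

A single set can serve many exponents at once.

\begin{corollary}
\label{cor-residual}
For each $d\geq2$ there is a compact set $E\subset\rr^d$ with $\dim_HE=\dim_PE=\lfloor d/2\rfloor$ such that $|\Delta_p(E)|=0$ for all $p$ in a dense $G_\delta$ subset of $(1,\infty)$ that contains every rational $p>1$.
\end{corollary}

The construction uses only one splitting of the coordinates, so the norms on the two halves may be arbitrary.

\begin{corollary}
\label{cor-sums}
Let $\|\cdot\|_A$ and $\|\cdot\|_B$ be any norms on $\rr^m$, and let $1\leq p<\infty$. There is a compact set in $\rr^{2m}$ of Hausdorff and packing dimension $m$ whose distance set in the norm $(\|z'\|_A^p+\|z''\|_B^p)^{1/p}$ has measure zero.
\end{corollary}

\subsection{Outline of proof}

Suppose that $d=2m$, and write $x=(x',x'')$ with $x',x''\in\rr^m$. If $x$ lies in the plane $\{x''=a''\}$ and $y$ lies in the plane $\{y'=b'\}$, then
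\begin{equation}
\label{sep-intro}
\|x-y\|_p^p=\|x'-b'\|_p^p+\|a''-y''\|_p^p=u(x')+v(y'').
\end{equation}
If we keep only those points where $\lambda u$ and $\lambda v$ are close to integers, then (\ref{sep-intro}) takes values in a set of small measure. When $\lambda$ is large, the points we keep are evenly spread through the two planes. The essential feature of (\ref{sep-intro}) is that it holds wherever the planes are placed. We can therefore approximate any measure by one carried on small pieces of such planes, which we call plates.

In Section \ref{sec-plates} we show that passing to plates changes the energies of a measure arbitrarily little. In Section \ref{sec-pair} we prove the same for the thinning just described. In odd dimensions the two families of plates share one coordinate, and we confine that coordinate to a neighbourhood of a one-dimensional grid, as in Falconer's example. This accounts for the term $1/p$. Section \ref{sec-main} iterates these two operations.

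Theorem \ref{converse} is proved in Section \ref{sec-converse}. For part (b), we linearize the distance function on small cubes, as in \cite{KS}, and estimate the resulting projections by the Fourier argument of \cite{falconer-proj}. The required spreading of directions comes from Orponen's radial projection theorem \cite{orponen}. Following \cite{DIOWZ}, we apply it after projecting to $\rr^{m+1}$.

\section{Approximation by plate measures}
\label{sec-plates}

Throughout Sections \ref{sec-plates}--\ref{sec-main}, $m\geq1$ is an integer and we are in one of two cases.

\medskip
\noindent\emph{The even case.} Here $d=2m$, points are written $x=(x',x'')\in\rr^m\times\rr^m$, and $\alpha=\ell=m$.

\medskip
\noindent\emph{The odd case.} Here $d=2m+1$, points are written $x=(x',x'',x_d)$, an integer $p\geq2$ is fixed, and $\alpha=m+1/p$, $\ell=m+1$.

\begin{definition}
Let $Q=a+[0,\rho]^d$ be a closed dyadic subcube of $[0,1]^d$. Its \emph{plate of the first type} is $\{x\in Q\st x''=a''\}$, and its \emph{plate of the second type} is $\{x\in Q\st x'=a'\}$. A \emph{plate measure} is a finite sum $\sum_if_i\,\mathcal H^\ell|_{F_i}$, where each $F_i$ is a plate and $f_i\geq0$ is continuous on $F_i$.
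\end{definition}

Plates are $\ell$-dimensional cubes and $\alpha\leq\ell$, so every plate measure obeys (\ref{ball}) with some constant.

Let $\mu$ be a measure on $[0,1]^d$ and let $\rho=2^{-j}$. Partition $[0,1]^d$ into Borel sets $Q^\circ\subset Q$, one for each closed dyadic cube $Q$ of side $\rho$. Choose one of the two plates of each $Q$, call it $F_Q$, and put
\begin{equation}
\label{murho}
\mu^\rho=\sum_{Q:\ \mu(Q^\circ)>0}\mu(Q^\circ)\,\rho^{-\ell}\,\mathcal H^\ell|_{F_Q}.
\end{equation}

\begin{proposition}
\label{prop-plates}
Suppose that $\mu$ obeys (\ref{ball}). However the plates are chosen for each $\rho$, we have $I_s(\mu^\rho)\to I_s(\mu)$ as $\rho\to0$, for every $0\leq s<\alpha$.
\end{proposition}

We will deduce this from the following lemma. It allows the constant in the ball condition to be very large, as long as it does not change along the sequence.

\begin{lemma}
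\label{lem-energy}
Let $\mu_j$ be measures on $[0,1]^d$ which obey (\ref{ball}) with a common constant and converge weakly to $\mu$. Then $I_s(\mu_j)\to I_s(\mu)$ for every $0\leq s<\alpha$.
\end{lemma}

\begin{proof}
Since balls are open, $\mu$ obeys (\ref{ball}) with the same constant. For $\tau>0$, the kernel $k_\tau(x,y)=\max(|x-y|,\tau)^{-s}$ is continuous, so that
\[
\iint k_\tau\,d\mu_j\,d\mu_j\to\iint k_\tau\,d\mu\,d\mu.
\]
If $\nu$ is any of the measures $\mu_j$ or $\mu$, summing (\ref{ball}) over dyadic annuli gives
\[
0\leq I_s(\nu)-\iint k_\tau\,d\nu\,d\nu\leq\iint_{|x-y|<\tau}|x-y|^{-s}\,d\nu\,d\nu\lesssim\tau^{\alpha-s},
\]
uniformly in $j$. Now let $j\to\infty$ and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-plates}]
In passing from $\mu$ to $\mu^\rho$, no mass is moved by more than $\sqrt d\rho$. Hence $\mu^\rho\to\mu$ weakly, and for $r\geq\rho$,
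\[
\mu^\rho(B(x,r))\leq\mu(B(x,r+\sqrt d\rho))\lesssim r^\alpha.
\]
If $r<\rho$, then $B(x,r)$ meets $O(1)$ of the cubes. Each contributes $\lesssim\rho^\alpha(r/\rho)^\ell\leq r^\alpha$. Thus Lemma \ref{lem-energy} applies.
\end{proof}

\section{Distances between plates of opposite types}
\label{sec-pair}

\begin{definition}
\label{def-split}
A continuous function $\phi:\rr^m\to\rr$ is \emph{non-singular} if $|\phi^{-1}(N)|=0$ for every Borel null set $N\subset\rr$. A function $\Phi:\rr^d\to\rr$ is \emph{split} if there are non-singular $\phi,\psi$ such that
\[
\Phi(z)=\begin{cases}\phi(z')+\psi(z'')&\text{in the even case},\\ \phi(z')+\psi(z'')+|z_d|^p&\text{in the odd case}.\end{cases}
\]
\end{definition}

If $\phi$ is the $q$th power of a norm on $\rr^m$, with $q>0$, then $|\{\phi\leq t\}|=ct^{m/q}$ for $t\geq0$. This is an absolutely continuous function of $t$ on bounded intervals, so $\phi$ is non-singular. In particular $\|z\|_p^p$ is split, for every $1<p<\infty$ in the even case and for the fixed integer $p$ in the odd case.

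\begin{proposition}
\label{prop-thin}
Let $\mu=\sum_if_i\,\mathcal H^\ell|_{F_i}$ be a plate measure and let $\Phi$ be split. Let $\mathcal S\subset[0,\alpha)$ be finite and $\varepsilon>0$. Then there is a plate measure $\nu=\sum_i\tilde f_i\,\mathcal H^\ell|_{F_i}$ such that:
\begin{enumerate}[(a)]
\item $|I_s(\nu)-I_s(\mu)|<\varepsilon$ for all $s\in\mathcal S$;
\item $|\Phi(K'-K'')|<\varepsilon$, where $K'$ and $K''$ are the unions of the sets $\supp\tilde f_i$ over the plates of the first and second type, respectively.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there are $M\geq1$ pairs $(F_i,F_j)$ with $F_i$ of the first type and $F_j$ of the second; if there are none, take $\nu=\mu$. Apply Lemma \ref{lem-pair} below to these pairs in succession, with $\varepsilon/M$ in place of $\varepsilon$. Each application produces a plate measure on the same plates and can only shrink the supports of the densities. The bounds obtained for earlier pairs therefore persist. Summing over the pairs gives (a) and (b).
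\end{proof}

\begin{lemma}
\label{lem-pair}
In the setting of Proposition \ref{prop-thin}, let $F_i$ be of the first type and $F_j$ of the second. We can multiply $f_i$ and $f_j$ by non-negative continuous functions so that each $I_s(\mu)$, $s\in\mathcal S$, changes by less than $\varepsilon$, and the new densities $\tilde f_i,\tilde f_j$ satisfy
\[
|\Phi(\supp\tilde f_i-\supp\tilde f_j)|<\varepsilon.
\]
\end{lemma}

\begin{proof}
We give the proof in the odd case. In the even case, take $\lambda=N$ and $C_0=2$, and delete every term or factor that involves $x_d$ or $y_d$.

We have $x''=a''$ on $F_i$ and $y'=b'$ on $F_j$, for some fixed $a'',b'$. Hence for $x\in F_i$ and $y\in F_j$,
\begin{equation}
\label{sep}
\Phi(x-y)=u(x')+v(y'')+|x_d-y_d|^p,
\end{equation}
where $u(x')=\phi(x'-b')$ and $v(y'')=\psi(a''-y'')$ are non-singular.

Let $C_0=2+p2^p$ and $L=\max_{[-1,1]^d}|\Phi|$. Fix $\eta>0$ with
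\[
(4L+6)C_0\eta<\min(\varepsilon,1),
\]
and a continuous $h_0\geq0$ supported in $[-\eta,\eta]$ with $\int h_0=1$. For a positive integer $N$, let $\lambda=N^p$ and
\[
h(t)=\sum_{k\in\zz}h_0(t-k),\qquad g_N(t)=N^{p-1}\sum_{k\in\zz}h_0\big(N^p(t-k/N)\big).
\]
These functions have periods $1$ and $1/N$, and both have mean 1. Define
\[
\tilde f_i(x)=f_i(x)\,h(\lambda u(x'))\,g_N(x_d),\qquad \tilde f_j(y)=f_j(y)\,h(\lambda v(y''))\,g_N(y_d),
\]
and let $\nu_N$ be the resulting plate measure.

\medskip
\noindent\emph{The values of $\Phi$.} Let $x\in\supp\tilde f_i$ and $y\in\supp\tilde f_j$. Then $\lambda u(x')$ and $\lambda v(y'')$ are within $\eta$ of integers. Also, $x_d-y_d$ is within $2\eta/\lambda$ of some $k/N\in[-2,2]$ with $k\in\zz$. By the mean value theorem,
\[
\big|\lambda|x_d-y_d|^p-|k|^p\big|\leq p2^p\eta.
\]
Since $|k|^p$ is an integer, (\ref{sep}) shows that $\lambda\Phi(x-y)$ is within $C_0\eta$ of an integer. As $|\Phi(x-y)|\leq L$, we conclude that for every $N$,
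\[
|\Phi(\supp\tilde f_i-\supp\tilde f_j)|\leq(2L\lambda+3)\frac{2C_0\eta}{\lambda}<\varepsilon.
\]

\noindent\emph{Weak convergence.} Let $f$ be a bounded Borel function on $\rr^m$ with compact support. Since $u$ is non-singular, the image of $f\,dx'$ under $u$ has a density $w\in L^1(\rr)$. The Riemann--Lebesgue lemma for the periodic function $h$ gives
\[
\int f(x')h(\lambda u(x'))\,dx'=\int w(t)h(\lambda t)\,dt\to\int w=\int f
\]
as $N\to\infty$. Thus $h(\lambda u(x'))\,dx'\to dx'$ weakly on any closed cube. Since $g_N\geq0$ has mean 1 on every interval of length $1/N$, we also have $g_N(t)\,dt\to dt$ weakly on any compact interval. The products of these measures converge weakly to Lebesgue measure on $F_i$, and the same argument applies to $F_j$. Since $f_i$ and $f_j$ are continuous, $\nu_N\to\mu$ weakly.

\medskip
\noindent\emph{The ball condition.} If $J$ is an interval of length $r\leq1$, then
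\[
\int_Jg_N\leq\begin{cases}2r&\text{if }N^{-1}\leq r,\\ N^{-1}&\text{if }N^{-p}\leq r\leq N^{-1},\\ \|h_0\|_\infty N^{p-1}r&\text{if }r\leq N^{-p}.\end{cases}
\]
In each case this is at most $\max(2,\|h_0\|_\infty)\,r^{1/p}$. The functions $h$, $f_i$ and $f_j$ are bounded. Therefore $\nu_N$ obeys (\ref{ball}) with a constant that depends on $\mu$ and $h_0$, but not on $N$.

\medskip
By Lemma \ref{lem-energy}, $I_s(\nu_N)\to I_s(\mu)$ for $s\in\mathcal S$. Any sufficiently large $N$ will do.
\end{proof}

\section{Proof of the main theorem}
\label{sec-main}

We prove a more general statement, which will also be used in Section \ref{sec-examples}.

\begin{proposition}
\label{prop-main}
Let $\mathcal F$ be a non-empty countable family of split functions. There is a compact set $E\subset[0,1]^d$ such that $\dim_HE\geq\alpha$, $\dim_PE\leq\ell$, and $|\Phi(E-E)|=0$ for every $\Phi\in\mathcal F$.
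\end{proposition}

To deduce Theorem \ref{mainresult}, take $\Phi(z)=\|z\|_p^p$ and note that $t\mapsto t^{1/p}$ maps null sets to null sets. The even case gives (i) for even $d$. It also gives (i) for odd $d$, after embedding $\rr^{d-1}$ in $\rr^d$ as a coordinate hyperplane. The odd case gives (ii).

\subsection{The construction}

Consider the triples $(\Phi,X,Y)$, where $\Phi\in\mathcal F$ and $X,Y$ are disjoint closed dyadic subcubes of $[0,1]^d$. List them as $(\Phi_n,X_n,Y_n)$, $n\geq1$, so that each triple occurs infinitely often. Let $\kappa_n=\dist(X_n,Y_n)/3$. Fix $0=s_0<s_1<\cdots$ with $s_j\to\alpha$.

We construct plate measures $\mu_n$ with supports $K_n$, together with dyadic numbers $\rho_n$ and positive numbers $\gamma_n$. Let $\mu_0$ be Lebesgue measure on a plate of $[0,1]^d$, and let $\rho_0=\gamma_0=1$. Suppose that stage $n-1$ is complete.

For a dyadic number $\rho$, form $\mu_{n-1}^\rho$ as in (\ref{murho}). We use the plate of the first type if $Q$ meets $X_n(\kappa_n)$, and the plate of the second type otherwise. Choose $\rho=\rho_n$ so small that
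\begin{gather}
\rho_n\leq\rho_{n-1}/2,\qquad2\sqrt d\rho_n\leq\gamma_{n-1},\qquad\sqrt d\rho_n<\kappa_n,\label{rho1}\\
\mu_{n-1}^{\rho_n}\text{ has at most }\rho_n^{-\ell}\log(1/\rho_n)\text{ plates},\label{rho2}\\
|I_{s_j}(\mu_{n-1}^{\rho_n})-I_{s_j}(\mu_{n-1})|<2^{-n-2}\quad\text{for }0\leq j\leq n.\label{rho3}
\end{gather}
Condition (\ref{rho2}) can be met because $K_{n-1}$ lies in finitely many plates, and so meets $O(\rho^{-\ell})$ dyadic cubes of side $\rho$. Condition (\ref{rho3}) can be met by Proposition \ref{prop-plates}.

Next, apply Proposition \ref{prop-thin} to $\mu_{n-1}^{\rho_n}$ and $\Phi_n$, with $\mathcal S=\{s_0,\dots,s_n\}$ and $\varepsilon=2^{-n-2}$. Let $\mu_n$ be the resulting measure, and let $K_n',K_n''$ be the compact sets in part (b) of that proposition. Then $K_n\subset K_n'\cup K_n''$ and
\begin{equation}
\label{energy-step}
|I_{s_j}(\mu_n)-I_{s_j}(\mu_{n-1})|<2^{-n-1}\quad\text{for }0\leq j\leq n.
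\end{equation}
As $\gamma\searrow0$, the compact sets $\Phi_n(K_n'(\gamma)-K_n''(\gamma))$ decrease to $\Phi_n(K_n'-K_n'')$. We may therefore choose $0<\gamma_n<\kappa_n$ with
\begin{equation}
\label{small}
|\Phi_n(K_n'(\gamma_n)-K_n''(\gamma_n))|<2^{-n}.
\end{equation}
This completes stage $n$.

By (\ref{energy-step}) with $j=0$, we have $1/2\leq I_0(\mu_n)\leq3/2$ for all $n$. Hence a subsequence of $\mu_n$ converges weakly to a non-zero measure $\mu$ on $[0,1]^d$. Let $E=\supp\mu$. By construction, $K_j\subset K_{j-1}(\sqrt d\rho_j)$ for all $j\geq1$. Together with (\ref{rho1}), this gives
\begin{equation}
\label{near}
E\subset K_n(2\sqrt d\rho_{n+1})\subset K_n(\gamma_n)\quad\text{for all }n.
\end{equation}

\subsection{The dimensions of $E$}

By (\ref{energy-step}), $I_{s_j}(\mu_n)\leq I_{s_j}(\mu_j)+1<\infty$ for $n\geq j$. Energy is lower semicontinuous under weak convergence, so $I_{s_j}(\mu)<\infty$ for every $j$. It follows that $\dim_HE\geq\alpha$.

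Now let $\rho_{n+1}\leq r<\rho_n$, with $n\geq1$. By (\ref{near}), $E$ lies within distance $2\sqrt d\,r$ of the plates of $\mu_n$. By (\ref{rho2}), the number of balls of radius $r$ needed to cover $E$ is at most
\[
C_d\,\rho_n^{-\ell}\log(1/\rho_n)\,(\rho_n/r)^\ell\leq C_d\,r^{-\ell}\log(1/r).
\]
Thus the upper box dimension of $E$, and hence also $\dim_PE$, is at most $\ell$.

\subsection{The set $\Phi(E-E)$}

We claim that for every $n\geq1$,
\begin{equation}
\label{types}
E\cap X_n\subset K_n'(\gamma_n),\qquad E\cap Y_n\subset K_n''(\gamma_n).
\end{equation}
By (\ref{near}), every point of $E$ is within $\gamma_n<\kappa_n$ of $K_n'\cup K_n''$. The set $K_n''$ lies in cubes that miss $X_n(\kappa_n)$, which proves the first inclusion. The set $K_n'$ lies in cubes of diameter less than $\kappa_n$ that meet $X_n(\kappa_n)$. Its distance from $Y_n$ is therefore greater than $\kappa_n$, which proves the second.

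Fix a triple $(\Phi,X,Y)$. By (\ref{small}) and (\ref{types}),
\[
|\Phi((E\cap X)-(E\cap Y))|<2^{-n}
\]
for infinitely many $n$, so this set is null. Any pair of distinct points of $E$ belongs to one of the countably many products $X\times Y$, and the diagonal contributes only the value $\Phi(0)$. Hence $|\Phi(E-E)|=0$. This proves Proposition \ref{prop-main} and Theorem \ref{mainresult}.

\section{Distance sets of positive measure}
\label{sec-converse}

In this section we prove Theorem \ref{converse}.

\subsection{Preliminaries}

Let $\Omega=\{z\in\rr^n\st z_i\neq0\text{ for all }i\}$. On $\Omega$, the function $\|z\|_p^p$ is smooth and has a positive definite Hessian. We first reduce to differences that lie in $\Omega$.

\begin{lemma}
\label{lem-local}
Let $E\subset\rr^d$ be compact, $0<s<\dim_HE$, and $S>\dim_PE$. There is a translate of a coordinate subspace, which we identify with $\rr^n$, and there are closed balls $B_1,B_2\subset\rr^n$ and non-zero measures $\mu_i$ supported on $E\cap B_i$, such that:
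\begin{enumerate}[(a)]
\item $s\leq n\leq d$ and $B_1-B_2\subset\Omega$;
\item $\mu_1$ and $\mu_2$ obey the ball condition with exponent $s$;
\item $\supp\mu_1$ meets $\lesssim r^{-S}$ dyadic cubes of side $r\leq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Frostman's lemma, $E$ carries a non-zero measure $\mu$ obeying the ball condition with exponent $s$. The set $E$ is a countable union of compact sets of upper box dimension less than $S$. Restrict $\mu$ to one of these that has positive measure. Then restrict it further to a translate of a coordinate subspace that has positive measure and the least possible dimension $n$. The ball condition forces $n\geq s$.

By minimality, each hyperplane $\{x_i=c\}$ of $\rr^n$ has measure zero. Hence $x-y\in\Omega$ for $\mu\times\mu$-almost all $(x,y)$. Choose such a pair in the support of $\mu\times\mu$, and restrict $\mu$ to small balls centred at $x$ and $y$.
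\end{proof}

The set $B_1-B_2$ is a closed ball, so it lies in a single open orthant. Implicit constants below may depend on all of the objects in Lemma \ref{lem-local}.

\subsection{Proof of Theorem \ref{converse}(a)}

Apply Lemma \ref{lem-local} with $s>(d+1)/2$. Then $n\geq2$ and $s>(n+1)/2$. Let $\tau$ be the image of $\mu_1\times\mu_2$ under $(x,y)\mapsto x-y$. Let $\tau_\varepsilon$ be its convolution with a smooth, non-negative, compactly supported approximate identity. Fix a non-negative $\chi\in C_c^\infty(\Omega)$ equal to 1 on $B_1-B_2$.

By the coarea formula, the image of $\chi\tau_\varepsilon\,dz$ under $z\mapsto\|z\|_p$ has density $t\mapsto\int\tau_\varepsilon\,d\sigma_t$. Here $\sigma_t$ is surface measure on $\{\|z\|_p=t\}$, multiplied by $\chi/|\nabla\|\cdot\|_p|$. These surfaces have non-vanishing Gaussian curvature on $\supp\chi$, so stationary phase gives $|\h{\sigma_t}(\xi)|\lesssim(1+|\xi|)^{-(n-1)/2}$ uniformly in $t$. By the Cauchy--Schwarz inequality and the Fourier representation of energy,
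\[
\int\tau_\varepsilon\,d\sigma_t\lesssim\int|\h{\mu_1}(\xi)||\h{\mu_2}(\xi)||\xi|^{-(n-1)/2}\,d\xi\lesssim\big(I_{(n+1)/2}(\mu_1)\,I_{(n+1)/2}(\mu_2)\big)^{1/2}<\infty.
\]
Letting $\varepsilon\to0$, we find that the image of $\tau$ under $\|\cdot\|_p$ has a bounded density. This measure is non-zero and is supported on $\Delta_p(E)$. \qed

\subsection{Good pairs}

For the rest of the section, $d=2m$ and $2\dim_HE-\dim_PE>m$. Apply Lemma \ref{lem-local} with
\begin{equation}
\label{sS}
2s-S>m.
\end{equation}
Since $S>s$, we have $s>m$ and therefore $m+1\leq n\leq2m$. We will need the following result.

\begin{theorem}[Orponen \cite{orponen}]
\label{thm-orponen}
Let $\nu$ be a compactly supported measure on $\rr^{m+1}$ with $I_t(\nu)<\infty$ for some $m<t<m+1$. For all $z\notin\supp\nu$ outside a set of Hausdorff dimension at most $2m-t$, the image of $\nu$ under $w\mapsto(z-w)/|z-w|$ is absolutely continuous with respect to surface measure on $S^m$.
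\end{theorem}

Fix $m<t<\min(s,m+1)$. For almost every orthogonal projection $P$ of $\rr^n$ onto an $(m+1)$-dimensional subspace, the images of $\mu_1$ and $\mu_2$ have finite $t$-energy (see \cite{mattila}; if $n=m+1$, then $P$ is the identity). The condition $0\notin P(B_1-B_2)$ is open, and it holds when the range of $P$ contains the centre of the ball $B_1-B_2$. We fix a $P$ with both properties and put
\[
e(x,y)=\frac{P(x-y)}{|P(x-y)|}.
\]
This is a Lipschitz function on $B_1\times B_2$.

For $A>0$, let $G$ be the set of $(x,y)\in\supp\mu_1\times\supp\mu_2$ such that
\begin{equation}
\label{good}
\mu_2(\{\tilde y\st|e(x,\tilde y)-e(x,y)|<\delta\})\leq A\delta^m\quad\text{for all }\delta>0.
\end{equation}
The left side is lower semicontinuous in $(x,y)$, so $G$ is compact. Since $2m-t<t$, Theorem \ref{thm-orponen} shows that the image of $\mu_2$ under $e(x,\cdot)$ has an integrable density for $\mu_1$-almost every $x$. The maximal function of this density is finite almost everywhere on $S^m$. We may therefore fix $A$ so large that $(\mu_1\times\mu_2)(G)>0$. Write $G^y=\{x\st(x,y)\in G\}$.

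By (\ref{sS}), we can choose $1/2<\beta<1$ with
\begin{equation}
\label{beta}
(1-\beta)m+\beta S<s.
\end{equation}
For $k\geq1$, let $\mathcal D_k$ be the family of half-open dyadic cubes of side $2^{-\lceil\beta k\rceil}$ that meet $\supp\mu_1$. Let $G_k^y$ be the union of those cubes of $\mathcal D_k$ that meet $G^y$. Since $G^y$ is compact, $G_k^y$ decreases to $G^y$. (Decreasing families of good pairs are also used in the proof of Theorem \ref{thm-euclid} given in \cite{ILLLR}.) Let $\nu_k^y$ and $\nu^y$ be the images of $\mu_1|_{G_k^y}$ and $\mu_1|_{G^y}$ under $x\mapsto\|x-y\|_p$.

Finally, fix a Schwartz function $\zeta$ on $\rr$ such that $\h\zeta=1$ on $[-1,1]$ and $\supp\h\zeta\subset[-2,2]$. Put $\zeta_k=2^k\zeta(2^k\cdot)$ and $\omega_k=\zeta_{k+1}-\zeta_k$.

\begin{proposition}
\label{prop-band}
There is $c>0$ such that $\int\|\nu_k^y*\omega_k\|_1\,d\mu_2(y)\lesssim2^{-ck}$ for all $k\geq1$.
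\end{proposition}

\subsection{Proof of Theorem \ref{converse}(b)}

Assume Proposition \ref{prop-band} for the moment. We have
\[
\nu_{k+1}^y*\zeta_{k+1}-\nu_k^y*\zeta_k=(\nu_{k+1}^y-\nu_k^y)*\zeta_{k+1}+\nu_k^y*\omega_k.
\]
The $L^1$ norms of the first terms on the right are summable, because the measures $\nu_k^y$ decrease. Those of the second terms are summable for $\mu_2$-almost every $y$, by Proposition \ref{prop-band}. For such $y$, the functions $\nu_k^y*\zeta_k$ converge in $L^1$. They also converge to $\nu^y$ as distributions, so $\nu^y$ is absolutely continuous.

Since $(\mu_1\times\mu_2)(G)>0$, we have $\nu^y\neq0$ for a set of $y$ of positive $\mu_2$-measure. As $\nu^y$ is supported on $\Delta_p(E)$, it follows that $|\Delta_p(E)|>0$. \qed

\subsection{Proof of Proposition \ref{prop-band}}

Write $R=2^k$ and $r=2^{-\lceil\beta k\rceil}$, so that $R^{-1}\leq r\leq R^{-1/2}$. For $Q\in\mathcal D_k$, let $\mu_Q=\mu_1|_Q$, pick $x_Q\in Q\cap\supp\mu_1$, and put
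\[
G(Q)=\{y\st Q\cap G^y\neq\varnothing\},\qquad v_Q(y)=(\nabla\|\cdot\|_p)(x_Q-y).
\]
The set $G(Q)$ is $\sigma$-compact. We will prove in Lemma \ref{lem-fourier} below that
\begin{equation}
\label{fourier}
\int_{G(Q)}\int_R^{4R}|\h{\mu_Q}(\lambda v_Q(y))|^2\,d\lambda\,d\mu_2(y)\lesssim r^{-1}(rR)^{n-m}R^{-s}\mu_1(Q).
\end{equation}

Let $\pi_{Q,y}$ be the image of $\mu_Q$ under the affine map
\[
x\mapsto\|x_Q-y\|_p+v_Q(y)\cdot(x-x_Q).
\]
For $x\in Q\cap B_1$ and $y\in B_2$, this map differs from $\|x-y\|_p$ by $O(r^2)$. Translating $\omega_k$ by $O(r^2)$ changes it by $O(Rr^2)$ in $L^1$. Therefore
\[
\|\nu_k^y*\omega_k\|_1\lesssim Rr^2+\sum_{Q:\ y\in G(Q)}\|\pi_{Q,y}*\omega_k\|_1.
\]
The measure $\pi_{Q,y}$ is supported in an interval of length $O(r)$. We use the Cauchy--Schwarz inequality on the $r$-neighbourhood of this interval, and the decay of $\omega_k$ outside it, to get
\[
\|\pi_{Q,y}*\omega_k\|_1\lesssim r^{1/2}\|\pi_{Q,y}*\omega_k\|_2+(rR)^{-1}\mu_1(Q).
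\]
The function $\h{\omega_k}$ is uniformly bounded and is supported where $R\leq|\lambda|\leq4R$. Moreover, $|\h{\pi_{Q,y}}(\lambda)|=|\h{\mu_Q}(\lambda v_Q(y))|$ is even in $\lambda$. By Plancherel's theorem, the Cauchy--Schwarz inequality in $y$, and (\ref{fourier}),
\[
\int\|\nu_k^y*\omega_k\|_1\,d\mu_2(y)\lesssim Rr^2+(rR)^{-1}+\big((rR)^{n-m}R^{-s}\big)^{1/2}\sum_{Q\in\mathcal D_k}\mu_1(Q)^{1/2}.
\]
The last sum is $\lesssim r^{-S/2}$, by Lemma \ref{lem-local}(c). Since $n-m\leq m$ and $r$ is comparable to $R^{-\beta}$, the right side is
\[
\lesssim R^{1-2\beta}+R^{\beta-1}+R^{((1-\beta)m+\beta S-s)/2}.
\]
All three exponents are negative, the last by (\ref{beta}). \qed

\medskip
It remains to justify the estimate used above.

\begin{lemma}
\label{lem-fourier}
The bound (\ref{fourier}) holds uniformly in $k$ and $Q\in\mathcal D_k$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the image of $d\lambda\,d\mu_2(y)$ on $[R,4R]\times G(Q)$ under $(\lambda,y)\mapsto\lambda v_Q(y)$. The left side of (\ref{fourier}) is $\int|\h{\mu_Q}|^2\,d\sigma$. We first claim that
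\begin{equation}
\label{sigma}
\sigma(B(\xi,u))\lesssim u\,(u/R)^m\quad\text{for all }\xi\in\rr^n\text{ and }u\geq1/r.
\end{equation}

If $v=(\nabla\|\cdot\|_p)(z)$ with $z\in\Omega$, then
\[
\|v\|_{p/(p-1)}=1,\qquad\frac{z_i}{\|z\|_p}=\operatorname{sgn}(v_i)\,|v_i|^{1/(p-1)}.
\]
Thus $z/\|z\|_p$, and hence $Pz/|Pz|$, is a Lipschitz function of $v$ for $z\in B_1-B_2$.

Suppose that $(\lambda,y)$ and $(\tilde\lambda,\tilde y)$ are both mapped into $B(\xi,u)$. Comparing $\ell^{p/(p-1)}$ norms gives $|\lambda-\tilde\lambda|\lesssim u$. It follows that $|v_Q(y)-v_Q(\tilde y)|\lesssim u/R$, and so $|e(x_Q,y)-e(x_Q,\tilde y)|\lesssim u/R$. Since $y\in G(Q)$, there is $x\in Q$ with $(x,y)\in G$. As $r\leq(rR)^{-1}\leq u/R$, we also have
\[
|e(x,y)-e(x,\tilde y)|\lesssim u/R.
\]
Keep $\lambda$, $y$ and $x$ fixed. Then $\tilde\lambda$ lies in an interval of length $\lesssim u$, and by (\ref{good}), $\tilde y$ lies in a set of $\mu_2$-measure $\lesssim(u/R)^m$. This proves (\ref{sigma}).

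We have $\mu_Q=\chi_Q\mu_Q$, where $\chi_Q$ is a smooth cutoff adapted to $Q$. Taking Fourier transforms and applying the Cauchy--Schwarz inequality, we get
\[
|\h{\mu_Q}(\eta)|^2\lesssim r^n\int|\h{\mu_Q}(\xi)|^2(1+r|\xi-\eta|)^{-2(n+1)}\,d\xi.
\]
For $\eta\in\supp\sigma$ we have $|\eta|\lesssim R$, so that $1+|\xi|/R\lesssim1+r|\xi-\eta|$. Using this on half of the exponent, and (\ref{sigma}) on dyadic annuli for the other half, we obtain
\[
\int(1+r|\xi-\eta|)^{-2(n+1)}\,d\sigma(\eta)\lesssim r^{-1}(rR)^{-m}(1+|\xi|/R)^{-n-1}.
\]
The sum over annuli converges because $n+1>m+1$. Finally, the ball condition gives, for all $T\geq1$,
\[
\int_{|\xi|\leq T}|\h{\mu_Q}(\xi)|^2\,d\xi\lesssim T^n\iint e^{-\pi T^2|x-\tilde x|^2}\,d\mu_Q(x)\,d\mu_Q(\tilde x)\lesssim T^{n-s}\mu_1(Q).
\]
Applying this with $T=2^jR$ and summing over $j\geq0$, we conclude that
\[
\int|\h{\mu_Q}|^2\,d\sigma\lesssim r^{n-1}(rR)^{-m}R^{n-s}\mu_1(Q),
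\]
which is (\ref{fourier}).
\end{proof}

\section{Examples}
\label{sec-examples}

\begin{eg}[{\bf Integer exponents}]
We prove Corollary \ref{cor-lattice}. Let $d,p\geq3$ be integers. If $d$ is even, then $d\geq4$, and Theorem \ref{mainresult}(i) gives $\theta(d,p)\geq d/2>\max(1,d/p)$. If $d$ is odd, then Theorem \ref{mainresult}(ii) gives
\[
\theta(d,p)\geq\frac{d-1}{2}+\frac1p=\frac dp+(d-1)\Big(\frac12-\frac1p\Big).
\]
The first expression exceeds 1, and the second exceeds $d/p$.
\end{eg}

\begin{eg}[{\bf Many exponents at once}]
We prove Corollary \ref{cor-residual}. It suffices to consider even $d$. Apply Proposition \ref{prop-main} to the functions $\|z\|_p^p$ with $p>1$ rational. Then $|\Delta_p(E)|=0$ for all such $p$.

The compact set $\Delta_p(E)$ depends continuously on $p$ in the Hausdorff metric. Hence $p\mapsto|\Delta_p(E)|$ is upper semicontinuous, and its zero set is a $G_\delta$. This set is dense because it contains the rationals in $(1,\infty)$.
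\end{eg}

\begin{eg}[{\bf Sums of normed spaces}]
We prove Corollary \ref{cor-sums}. By the observation after Definition \ref{def-split}, the function $\Phi(z)=\|z'\|_A^p+\|z''\|_B^p$ is split. The even case of Proposition \ref{prop-main} gives a compact set $E$ with $\dim_HE=\dim_PE=m$ and $|\Phi(E-E)|=0$. The distance set is the image of $\Phi(E-E)$ under $t\mapsto t^{1/p}$, so it is null as well.
\end{eg}

\end{document}
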